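\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rh}{\hat R}

\title{Affine Weyl groupoids of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of finite Weyl groupoids of rank three to
Weyl groupoids whose Tits cone is a half space. Every irreducible one is
locally spherical, has a rational imaginary root, and has its roots,
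modulo the imaginary root, in one fixed finite set. There are uncountably
many of them. Exactly $20$ are untwisted, and these have between $3$ and
$12$ parallel classes of lines. The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids describe the symmetry of the root systems of Lie
superalgebras and of Nichols algebras \cite{HY08}. A connected simply
connected Weyl groupoid with a root system amounts to a crystallographic
arrangement, that is, a decomposition of a convex cone into unimodular
simplicial cones by hyperplanes \cite{Cun11,CMW}. This cone is called the
Tits cone. It is the whole space if the root system is finite. If it is a
half space $\delta>0$, then the groupoid is called affine, and $\delta$ is
its imaginary root.

Cuntz and Heckenberger showed by computer that there are exactly $55$
irreducible finite Weyl groupoids of rank three \cite{CH12}, and later
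they treated all ranks \cite{CH15}. Cuntz proved the finiteness of the
list in each rank $r\ge3$ without a computer \cite{Cun19}. The finite case
is therefore settled.

Much less is known in the affine case. In rank three one has to understand
certain triangulations of the plane by lines. Cuntz \cite{Cun14} determined
those with roots $\Rh+\ZZ\delta$, where $\Rh$ is a finite root system of
rank two. Only the types $A$, $B$ and $G$ are crystallographic. He also
gave two examples with additional parallels. Recently he proved that a
simplicial arrangement of lines $g\cdot x\in\ZZ$, where $g$ runs over
finitely many primitive vectors, has at most $12$ parallel classes
\cite{Cun26}. Iyama and Wemyss \cite{IW} obtain sixteen periodic
arrangements by restricting affine root systems of type $ADE$. In all of
this work the arrangements are periodic from the outset, so $\delta$ is
rational and the lines have finitely many directions. Without
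integrality the picture is different: Cuntz and Geis \cite{CG20} found
irreducible affine simplicial arrangements with a vertex at infinity.

In this paper we first consider an arbitrary irreducible affine Weyl
groupoid of rank three. We prove that it has no vertex at infinity and that
its Cartan entries are at least $-8$ (Theorem~\ref{th:cartan}). Its
imaginary root is rational, and the number of parallel classes is bounded
by an absolute constant. These two facts hold in every rank $r\ge3$, with a
constant depending on $r$ (Theorem~\ref{th:rational}). In suitable
coordinates the arrangement contains the square grid and is contained in one
fixed periodic arrangement, and its directions form a finite root system
$\Rh$ of rank two (Theorems~\ref{th:grid} and~\ref{th:finite}).

Nevertheless there are uncountably many such groupoids
(Proposition~\ref{pr:uncountable}), so a finite list requires a
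periodicity condition. We call a root system untwisted if its set of lines
is stable under adding integer multiples of $\delta$ to roots.
Theorem~\ref{th:class} is the affine counterpart of the list of $55$: there
are exactly $20$ irreducible untwisted affine root systems of rank three.
Many of them occur as examples in \cite{Cun14,IW}. What is new is that the
list is complete.

Cuntz and M\"uhlherr conjectured a list of nine possibilities for $\Rh$,
see the last section of \cite{Cun14}. Read as a statement about the
directions of the lines, their list misses one case. In the untwisted case
we determine the correct list (Corollary~\ref{co:sharp}). For arbitrary
affine Weyl groupoids we fall short of this. We prove that only finitely
many $\Rh$ occur, but our bound is far from the expected value of $12$
directions.

Several tools are adapted from the finite case.
Lemma~\ref{le:double} and Proposition~\ref{pr:sum} are affine versions of
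\cite[Lemma 3.5, Prop.~3.6]{CH12}. The growth of Cartan entries in
Theorem~\ref{th:cartan} is the idea of \cite[Thm.~3.13]{CH12}, but it no
longer gives a contradiction by itself, because there are infinitely many
roots. The polygon of Lemma~\ref{le:star} and the pigeonhole arguments with
congruent roots follow \cite{Cun19}. The condition on the edges in
Lemma~\ref{le:convex} is the density condition of \cite{Cun14}, and the
Euler count in the proof of Theorem~\ref{th:class} is also used in
\cite{Cun26}.

Section~\ref{se:roots} collects the local properties of affine root
systems. Section~\ref{se:obst} contains the results that need no
periodicity. The untwisted root systems are classified in
Section~\ref{se:class} and listed in the appendix.

\section{Affine root systems and their vertices}\label{se:roots}

Let $L$ be a lattice of rank $r$ with dual lattice $L^*$. We view
$L\otimes\RR$ as the space of linear forms on $V=L^*\otimes\RR$. Fix
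$0\ne\delta\in L\otimes\RR$, and put $T=\{\delta>0\}$ and
$E=\{\delta=1\}$. For $\al\in L$ let $H_\al=E\cap\ker\al$.

\begin{defin}
Let $R\subset L\setminus\RR\delta$ be such that
$R\cap\RR\al=\{\pm\al\}$ for all $\al\in R$. We call $R$ an
\emph{affine root system} if
\begin{enumerate}
\item the hyperplanes $H_\al$, $\al\in R$, are locally finite in $E$, and
\item every \emph{chamber}, that is, every connected component of
$T\setminus\bigcup_{\al\in R}\ker\al$, has the form
$\{\al_1>0,\dots,\al_r>0\}$ for roots $\al_1,\dots,\al_r$ which form a
basis of $L$.
\end{enumerate}
Two root systems are \emph{equivalent} if an isomorphism of lattices maps
one onto the other.
\end{defin}

By \cite[Thm.~1.1]{CMW} these are the root systems of the connected simply
connected Cartan schemes whose Tits cone is a half space. The $\al_i$ are
the \emph{simple roots} of the chamber. With respect to them the
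coordinates of a root, and those of $\delta$, are all non-negative or all
non-positive. The chamber on the other side of the wall $\al_i$ has the
simple roots $\al_j-c_{ij}\al_i$, where $(c_{ij})$ is the Cartan matrix.
We call $R$ \emph{irreducible} if all Cartan matrices are indecomposable.
In rank three this is the usual notion. Indeed, if $c_{12}=c_{13}=0$, then
the sign condition in the two chambers with wall $\al_1$ gives
$R\subset\ZZ\al_1\cup(\ZZ\al_2+\ZZ\al_3)$.

Two roots are \emph{parallel} if they are linearly dependent modulo
$\RR\delta$. From now on $R$ is irreducible, and $r=3$ except in
Theorem~\ref{th:rational}.

The \emph{vertices} of a chamber are the elements of the basis of $L^*$
dual to its simple roots. The \emph{height} of $p\in L^*$ is
$h(p)=\delta(p)$. A vertex has non-negative height, and if $h(p)>0$ we
identify $p$ with the point $p/h(p)$ of $E$. These points are the
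intersection points of the lines. Adjacent vertices on a line $H_\beta$
form a basis of $L^*\cap\ker\beta$.

For a vertex $p$ let $L_p=\{\al\in L\mid\al(p)=0\}$. If $h(p)>0$, then the
chambers at $p$ form a cycle. If $h(p)=0$, then they form a doubly infinite
chain of half strips, and by local finiteness the corresponding strips
cover $E$. In both cases any two neighbouring roots in the plane
$L_p\otimes\RR$ form a basis of $L_p$, and the cones which they span cover
this plane outside $\RR\delta$. We call $p$ \emph{double} if $L_p$ contains
only four roots. A Cartan entry vanishes precisely when the corresponding
vertex is double. Hence adjacent vertices are never both double.

\begin{lemma}\label{le:rank2}
Let $p$ be a vertex and let $\al,\beta$ be a basis of $L_p$.
\begin{enumerate}
\item If $\al+j\beta$, $j\in\ZZ$, lies in the cone spanned by two roots of
$L_p$ with positive $\al$-coordinate, then $\al+j\beta\in R\cup\RR\delta$.
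\item If $h(p)>0$ and $\al,\al+k\beta\in R$ for some $k\ge2$, then
$\beta\in R$.
\item If $h(p)>0$, $\al,\beta\in R$, and $p$ is not double, then
$\al+\beta\in R$ or $\al-\beta\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $L_p\setminus\RR\delta$ in a cone spanned by two independent
roots is a non-negative integral combination of two neighbouring roots in
that cone. In (1) all roots in the cone have $\al$-coordinate at least $1$,
so there is only one summand. For (2) use the cone spanned by $-\al$ and
$\al+k\beta$. Exactly one summand of $\beta$ differs from $-\al$. It has
the form $\beta+t\al$ with $0\le kt\le1$, so $t=0$. In (3), after changing
the sign of $\beta$ if necessary, $\al$ and $\beta$ are not neighbours.
Then $\al+\beta$ must be a root.
\end{proof}

Let $p$ be a vertex of positive height on $H_\beta$. By (1), the roots
which form a basis of $L_p$ together with $\beta$ are, up to sign,
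$\gamma,\gamma+\beta,\dots,\gamma+c\beta$ for some $\gamma$. We call them
the \emph{$\beta$-string at $p$} and write $c=c(p,\beta)$. The number $-c$
is the Cartan entry belonging to the wall $\beta$ and the vertex $p$.

\begin{lemma}\label{le:segment}
Let $v\in L^*$, and let $\al,\al'$ be non-parallel roots with
$\al(v)=\al'(v)=1$. Write $\al'-\al=k\beta$ with $k\in\NN$ and $\beta$
primitive. Then $\al+j\beta\in R$ for $0\le j\le k$. If $k\ge2$, then
$\beta\in R$ and $c(p,\beta)\ge k$ at the point $p=H_\al\cap H_{\al'}$.
\end{lemma}

\begin{proof}
Since $\al(v)=1$ and $\beta(v)=0$, the pair $\al,\beta$ is a basis of
$L_p$. Apply Lemma~\ref{le:rank2}.
\end{proof}

\begin{lemma}\label{le:star}
Let $K_j$ be the chambers at a vertex $p$ in their natural order. Let
$\eta_j$ be the simple root of $K_j$ with $\eta_j(p)=1$, and let $\beta_j$
be its simple root for the common wall with $K_{j+1}$.
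\begin{enumerate}
\item We have $\eta_{j+1}=\eta_j+d_j\beta_j$ with $d_j\in\NN_0$, and no two
consecutive $d_j$ vanish.
\item The union of the closed chambers at $p$ meets $T$ in the convex set
where all $\eta_j\ge0$.
\item If $h(p)>0$, then the polygon $P(p)=\operatorname{conv}\{\eta_j\}$
contains $\delta/h(p)$ and all roots $\al$ with $\al(p)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $-d_j$ is the Cartan entry at a vertex adjacent to $p$, and the
vertices belonging to $j$ and $j+1$ are adjacent to each other. This gives
(1). A root which is positive at $p$ is positive on all $K_j$. The sectors
$\{\beta_j\ge0,\ \beta_{j-1}\le0\}$ cover $T$, so (2) follows. Claim (3) is
dual to (2).
\end{proof}

\begin{lemma}\label{le:double}
Let $u$ be a double vertex, with roots $\pm\gamma_1,\pm\gamma_2$. Then
$P(u)$ is a parallelogram with sides $d_1\gamma_1$ and $d_2\gamma_2$, where
$d_1,d_2\ge1$. All lattice points of $P(u)$ lie in $R\cup\RR\delta$.
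\end{lemma}

\begin{proof}
The first claim holds by Lemma~\ref{le:star}, since the four vertices
adjacent to $u$ are not double. For points on the sides, apply
Lemma~\ref{le:rank2}(1) at these four vertices. Let $\xi\notin\RR\delta$ be
an interior lattice point. One of the lines $\xi+\RR\gamma_1$ and
$\xi+\RR\gamma_2$ avoids $\delta/h(u)$. It meets the boundary in two
non-parallel roots, and Lemma~\ref{le:segment} applies.
\end{proof}

\begin{propo}\label{pr:sum}
Let $\gamma_1,\gamma_2,\gamma_3$ be roots which form a basis of $L$. Then
one of $\gamma_1\pm\gamma_2$, $\gamma_1\pm\gamma_3$ lies in
$R\cup\RR\delta$.
\end{propo}

\begin{proof}
The root $\gamma_1$ is not parallel to both of the others. Say that its
line meets $H_{\gamma_2}$ in $u$. If $u$ is not double, use
Lemma~\ref{le:rank2}(3). Otherwise $\gamma_3(u)=\pm1$, and we use
Lemma~\ref{le:double}.
\end{proof}

\section{Obstructions for affine Weyl groupoids}\label{se:obst}

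\begin{theor}\label{th:cartan}
Let $R$ be an irreducible affine root system of rank three. Then all
vertices have positive height and lie on at most $162$ lines, and all
Cartan entries are at least $-8$.
\end{theor}

\begin{proof}
Let $p$ be a vertex of positive height on $H_\beta$, and suppose that
$c=c(p,\beta)\ge9$. Let $q,q'$ be the vertices adjacent to $p$ in
$\ker\beta$, with $h(q)\ge h(q')$. Then $q+q'=ep$ for some $e\in\NN$. Walk
around $p$ on the side $\beta>0$ from $q$ to $q'$. In the notation of
Lemma~\ref{le:star}, the value $\eta_j(q)$ grows from $0$ to $e$. We cross
at least $c+1$ walls, each with $\beta_j(q)\ge1$. Hence
\begin{equation}\label{eq:e}
e\ge\lfloor(c+1)/2\rfloor\ge5,\qquad h(q)\ge\tfrac e2\,h(p)>2h(p).
\end{equation}

Let $\beta,\gamma,\gamma'$ be the simple roots of the first chamber of this
walk, with $\gamma(p)=\gamma'(q)=0$. The form $\gamma'+i\gamma+k\beta$
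vanishes at $q-ip$. By \eqref{eq:e} it is not a multiple of $\delta$ for
$i\le2$. We apply Proposition~\ref{pr:sum} twice. In both cases the
differences have coordinates of mixed signs, so one of the sums is a root.
The triple $\gamma',\gamma,\gamma+\beta$ gives a root
$\xi=\gamma'+\gamma+\ep\beta$ with $\ep\in\{0,1\}$. The triple
$\xi,\ \gamma+(\ep+1)\beta,\ \gamma+(\ep+2)\beta$ then gives a root
$\gamma'+2\gamma+k\beta$ with $k\le4$.

The chamber on the other side of $\beta$ has simple roots $-\beta$,
$\gamma+c\beta$, $\gamma'+c'\beta$ with $c'\ge0$. There the same argument
gives a root $\gamma'+2\gamma+k'\beta$ with $k'\ge2c-4$. Thus $p_1=q-2p$ is
a vertex of positive height on $H_\beta$, and
\begin{equation}\label{eq:grow}
c(p_1,\beta)\ge2c-8>c.
\end{equation}

If $c\ge13$, then $e\ge7$ and $h(p_1)\ge\frac32h(p)$. Iterating, we obtain
vertices $p_1,p_2,\dots$ on $H_\beta$ whose heights grow exponentially. Two
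consecutive ones form a basis of $L^*\cap\ker\beta$, so their distance in
$E$ is a constant divided by $h(p_i)h(p_{i+1})$. Hence they converge in
$E$, contrary to local finiteness. Therefore $c(\,\cdot\,,\beta)\le12$. At a
vertex where this function is maximal, \eqref{eq:grow} is impossible. So
$c(p,\beta)\le8$ for all vertices $p$ of positive height.

Now let $p$ be any vertex. The roots $\eta_j$ of Lemma~\ref{le:star} lie in
at most $81$ classes modulo $9L$. By Lemma~\ref{le:segment} and the bound
just proved, congruent ones are parallel. By Lemma~\ref{le:star}(2), at
most two different $\eta_j$ are parallel to each other, and the indices $j$
giving the same root are consecutive. There are at most two such indices by
Lemma~\ref{le:star}(1). So there are at most $324$ chambers at $p$. In
particular $h(p)>0$.
\end{proof}

Three consecutive roots in $L_p$ satisfy $\beta'+\beta''=c(p,\beta)\beta$.
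By Theorem~\ref{th:cartan} there is therefore an absolute constant $M$ such
that any two roots in any $L_p$ have determinant at most $M$ in absolute
value. We enlarge $M$ so that the same holds in the $55$ finite irreducible
root systems of rank three \cite[Thm.~4.1]{CH12}. This enlargement is
needed only for $r>3$ in the next theorem.

\begin{theor}\label{th:rational}
Let $R$ be an irreducible affine root system of rank $r\ge3$. Then the
hyperplanes fall into at most $(M+1)^r$ parallel classes, and $\delta$ is a
real multiple of an element of $L$.
\end{theor}

\begin{proof}
Let $U$ be the span of three simple roots of a chamber whose Cartan
submatrix is indecomposable. Then $R\cap U$ is an irreducible root system
of rank three. Its chambers are obtained by crossing only the walls with
these three labels. It is affine if $\delta\in U$, and it is finite
otherwise, because the flat defined by $U$ then meets $E$. By
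irreducibility, any two simple roots with non-zero Cartan entry lie in such
a subspace $U$.

Let $\al,\al'$ be non-parallel roots. A generic point of
$H_\al\cap H_{\al'}$ lies in the closure of a chamber, two of whose simple
roots span the same plane as $\al,\al'$. So the determinant of $\al,\al'$
in the lattice of this plane is non-zero and has absolute value at most
$M$. Thus roots which are congruent modulo $(M+1)L$ are parallel. This
proves the first claim.

The set $R$ is infinite, since otherwise $\ker\delta$ would be a wall.
Hence some parallel class is infinite. Suppose that all other classes
consist of one hyperplane. Then a suitable generic ray in $E$ eventually
crosses only hyperplanes of the infinite class, and it crosses infinitely
many of them. So some chamber has two parallel simple roots. Their span
contains $\delta$, so their Cartan entry is non-zero. They lie in a
subspace $U$ as above, and $R\cap U$ has a vertex of height zero. This
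contradicts Theorem~\ref{th:cartan}. Therefore two different classes each
contain two hyperplanes, and $\RR\delta$ is the intersection of two
rational planes.
\end{proof}

We return to rank three and normalize $\delta$ to be primitive in $L$.
Choose coordinates $x,y$ on $E$ with $E\cap L^*=\ZZ^2$. A root is then a
function $jx+ky+t$ with $j,k,t\in\ZZ$, and we call $(j,k)$ its
\emph{gradient}. Heights of vertices are now positive integers. Every point
of $\ZZ^2$ is a non-negative integral combination of vertices and has
height one, so it is a vertex. The lines through such points are those with
primitive gradient.

\begin{theor}\label{th:grid}
The coordinates can be chosen such that $x-i$ and $y-i$ are roots for all
$i\in\ZZ$.
\end{theor}

\begin{proof}
We may assume that $x\in R$. Let $I_i=\{j\mid jx+y-i\in R\}$. This
non-empty interval describes the string at $(0,i)$, and the $I_i$ are
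uniformly bounded by Theorem~\ref{th:rational}. They have the following two
properties.
\begin{itemize}
\item[(a)] If $j\in I_i$, $j'\in I_{i'}$ and $j\ne j'$, then $j''\in
I_{i''}$ for every lattice point $(i'',j'')$ between $(i,j)$ and $(i',j')$.
\item[(b)] If $I_i=\{j\}$, then $j-1,j,j+1\in I_{i\pm1}$.
\end{itemize}
Property (a) is Lemma~\ref{le:segment}. Property (b) follows from
Lemma~\ref{le:double}, since $\delta$ is an interior lattice point of the
parallelogram. We show that all $I_i$ have a common element.

Suppose first that some $I_i$ is a singleton. After a shear, the set
$Z=\{i\mid I_i=\{0\}\}$ is non-empty. Assume that $0\notin I_k$ for some
$k$. By symmetry we may choose $k$ such that $a=\min I_k$ is positive and
as large as possible. Let $i\in Z$, $i'=i\pm1$ and $0\ne j\in I_{2k-i'}$.
Apply (a) to $j$ and an element $j'\ne j$ of $\{-1,0,1\}\subset I_{i'}$ of
the same parity, taking $j'=-1$ where possible. Then $(j+j')/2\ge a$, which
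forces $j\ge2a$. By the choice of $k$, the interval $I_{2k-i'}$ must be
$\{0\}$. So $Z$ is stable under both maps $i\mapsto2k-i\pm1$. Then $Z=\ZZ$,
a contradiction.

Now suppose that all $I_i$ have at least two elements. It suffices to show
that no two of them are disjoint. Otherwise choose a disjoint pair with the
largest gap, say $b=\max I_0<a=\min I_d$. Any $j\in I_{2d}$ other than
$b-1,b$ has the parity of one of these two numbers, so $j\ge2a-b\ge b+2$ by
(a). The maximality of the gap gives $I_{2d}=\{b-1,b\}$. The same argument
for the pair $I_d,I_{2d}$ gives $I_{3d}=\{a,a+1\}$. The differences between
elements of $\{a,a+1\}$ and of $\{b-1,b\}$ are three consecutive positive
integers, so one of them is divisible by $3$. Then (a) yields an element of
$I_{2d}$ which is at least $b+1$, a contradiction.

Thus all lines $jx+y\in\ZZ$ occur for some $j$. Applying the same argument
to one of these lines gives a second such family, and the two gradients
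have determinant $\pm1$.
\end{proof}

\begin{lemma}\label{le:multiple}
Let $\beta=kx-t$ be a root with $k\ge1$. Then the points $u_i=(t/k,i/k)$,
$i\in\ZZ$, are vertices. The $\beta$-string at $u_i$ consists of the roots
through $u_i$ with gradient of the form $(j,1)$, and these satisfy
$jt+i\equiv0\pmod k$. The vertices $u_i$ and $u_{i+1}$ are not both double.
\end{lemma}

\begin{proof}
The $u_i$ are the elements of $L^*\cap\ker\beta$ of smallest positive
height, so they are vertices. Since $u_i,u_{i+1}$ is a basis of this
lattice, the strings are as stated. A root $\gamma$ of the string at
$u_{i+1}$ has value $\pm1$ at $u_i$. If $u_i$ is double, then
$\gamma+\beta$ or $\gamma-\beta$ is a root by Lemma~\ref{le:double}.
\end{proof}

\begin{theor}\label{th:finite}
Let $R$ be an irreducible affine root system of rank three, in the
coordinates of Theorem~\ref{th:grid}. Let $G$ be the set of gradients of
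roots, and let $\Rh$ be the set of primitive elements of $G$. Then $\Rh$ is
a finite root system of rank two, and every element of $G$ is a multiple of
an element of $\Rh$. Moreover $G\subset[-2M^3,2M^3]^2$.
\end{theor}

\begin{proof}
The set $\Rh$ is the union of the root systems of rank two at the points of
$\ZZ^2$. Each of these contains $(1,0)$ and $(0,1)$, so
$\Rh\subset[-M,M]^2$. A finite symmetric set of primitive vectors
containing $(1,0)$ and $(0,1)$ is a root system if and only if it contains
the two Stern--Brocot parents of each of its other elements, compare
\cite[Prop.~3.7]{CH11}. This property passes to unions.

Let $kg\in G$ with $g$ primitive and $k\ge2$. By Lemma~\ref{le:multiple}
there are $w,w+kg\in\Rh$ with $\det(g,w)=1$. Then $k\le2M^2$, and
Lemma~\ref{le:rank2}(2), whose proof applies to $\Rh$, gives $g\in\Rh$.
\end{proof}

\begin{propo}\label{pr:uncountable}
There are uncountably many inequivalent irreducible affine root systems of
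rank three.
\end{propo}

\begin{proof}
Start with the root system of type $\tilde A_2$, whose lines are
$x,y,x+y\in\ZZ$. Every chamber is crossed by exactly one line $x-y=k$ with
$k\in\ZZ$, and $\pm(x-y-k)$ is the difference of two of its simple roots.
So this line cuts it into two unimodular cones. We may therefore add the
roots $\pm(x-y-k)$ for all $k$ in an arbitrary subset of $\ZZ$. The group
$\mathrm{GL}_3(\ZZ)$ is countable.
\end{proof}

\section{The classification}\label{se:class}

We call $R$ \emph{untwisted} if $\al+k\delta$ is a multiple of a root for
all $\al\in R$ and $k\in\ZZ$. Then $R$ is the set $R(G)$ of primitive
vectors in $G+\ZZ\delta$, and the lines are given by $g\cdot(x,y)\in\ZZ$
for $g\in G$.

\begin{theor}\label{th:class}
\textup{(1)} Every irreducible untwisted affine root system of rank three
is equivalent to $R(G)$ for exactly one of the $20$ sets $G$ in
Appendix~\ref{ap:list}.

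\textup{(2)} For each of these sets, $R(G)$ is an irreducible affine root
system.
\end{theor}

Let $R=R(G)$ be as in (1). The roots vanishing at the origin are the
elements of $\Rh$, and the roots with value $1$ there are those in
$\delta+G$. Given $\beta\in\Rh$, choose coordinates with $\beta=(1,0)$. We
call $\{j\mid(j,k)\in G\}$ the \emph{row} $k$, and we let $n$ be the
largest index of a non-empty row.

On the line $x=0$ the points $y=1$ and $y=1/n$ are vertices. Adjacent
vertices form bases, so all $y=1/k$ with $1\le k\le n$ are vertices. Hence
the rows $1,\dots,n$ are non-empty, and the vertices on this line form the
Farey series of order $n$. Row $k$ is the string at every vertex of height
$k$, so it is an interval $[a_k,b_k]$. Put
\[ \ell_k=b_k-a_k,\qquad a=a_1,\qquad b=b_1,\qquad c=c(\beta)=\ell_1, \]
and let $m$ be the largest element of row $0$.

\begin{lemma}\label{le:rows}
Let $h>h'\ge1$ be coprime with $h\le n<h+h'$. Then
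\[ a_{h-h'}=a_h-b_{h'}+\ep,\qquad b_{h-h'}=b_h-a_{h'}-\ep' \]
with $\ep,\ep'\in\{0,1\}$, and $\ep=\ep'=0$ if $\ell_h\ell_{h'}=0$. In
particular:
\begin{enumerate}
\item If $n\ge2$, then $\ell_n\le2$ and $\ell_{n-1}\ge c-1$. If
$\ell_{n-1}=c-1$, then row $n$ is $\{a_{n-1}+b-1,\ a_{n-1}+b\}$.
\item If $n=2$, then row $2$ is $[a+b-\ep,\ a+b+\ep']$ with
$\ep,\ep'\in\{0,1\}$.
\item If $n\ge4$, then row $n-2$ is contained in
$[b_{n-1}-b-1,\ a_{n-1}-a+1]$. Hence $\ell_{n-2}\le c+2-\ell_{n-1}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are adjacent vertices $p,q$ of heights $h,h'$ on the line $x=0$, with
$p$ below $q$. The chamber at this edge on the side $x>0$ has simple roots
$\beta,\gamma,\gamma'$, where $\gamma$ and $\gamma'$ have gradients
$(a_h,h)$ and $-(b_{h'},h')$. The roots $\gamma+\gamma'+k\beta$ form the
string at $p-q$, and the least such $k$ is non-negative. If $p$ or $q$ is
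double, then the third vertex is not, and the least $k$ is $0$ by
Lemma~\ref{le:rank2}(3). Otherwise it is at most $1$, by
Proposition~\ref{pr:sum} for $\gamma',\gamma,\gamma+\beta$. The side $x<0$
gives the second formula.

The pairs $(n,1)$ and $(n,n-1)$ give
\begin{align*}
a_{n-1}&=a_n-b+\ep_1,& b_{n-1}&=b_n-a-\ep_2,\\
a&=a_n-b_{n-1}+\ep_3,& b&=b_n-a_{n-1}-\ep_4.
\end{align*}
So $\ell_n=\ep_1+\ep_4=\ep_2+\ep_3$ and $\ell_{n-1}=c+\ell_n-\ep_1-\ep_2$.
This implies (1) and (2). For (3) use the pair $(n-1,n-2)$.
\end{proof}

\begin{lemma}\label{le:row0}
Row $0$ is $[-m,m]\setminus\{0\}$, and $\lfloor c/2\rfloor\le m\le c/2+1$.
\end{lemma}

\begin{proof}
If $c\le2m-3$, then two consecutive residues modulo $m$ each have at most
one representative in row $1$. This contradicts Lemma~\ref{le:multiple} for
the root $mx-1$. If $2\le2k\le c$, then $(k,0)$ is the midpoint of
$(a+2k,1)$ and $(-a,-1)$, so it lies in $G$ by Lemma~\ref{le:segment}.
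\end{proof}

\begin{lemma}\label{le:convex}
Let $P=\operatorname{conv}G$. Every edge of $P$ is parallel to an element
of $\Rh$. Of any two neighbours in $\Rh$, at least one is parallel to an
edge. Moreover $P\cap\ZZ^2=G\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $p$ be the origin. Then $P(p)=\delta+P$, so the claims about edges hold
by Lemma~\ref{le:star}.

Suppose that $g\in P\cap\ZZ^2$ is not in $G\cup\{0\}$. For every
$\beta\in\Rh$ the set $G\cup\{0\}$ meets $g+\ZZ\beta$ in a non-empty
interval. Call $\beta$ \emph{positive} if this interval lies in
$g+\NN\beta$. Exactly one of $\pm\beta$ is positive. Hence there are
neighbours $\beta_1,-\beta_2$ in $\Rh$ such that $\beta_1$ and $\beta_2$
are both positive. These are simple roots of a chamber $K$ at $p$.

Put $\xi=\delta+g$, and let $p,q_1,q_2$ be the basis dual to
$\xi,\beta_1,\beta_2$. With $h_i=h(q_i)$ we have
$g=-h_1\beta_1-h_2\beta_2$. If one $h_i$ vanishes, then the other is
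positive, since $\beta_1,\beta_2$ are positive. So we may assume that
$h_1>0$ or that $h_1,h_2<0$.

Let $v=sp+tq_1$ with $s\ge0$ and $t>0$ be such that $v$ or $-v$ is a
vertex. Consider the non-empty interval
\[ S(v)=\{k\in\ZZ\mid t\xi-s\beta_1+k\beta_2\in R\}. \]
It does not contain $0$. Indeed, assume that $t\xi-s\beta_1\in R$. If
$h_2\ne0$, then $\xi$ lies in the cone spanned by this root and a root
$\xi+k\beta_1$ with $k>0$. So $\xi\in R$ by Lemma~\ref{le:rank2}(1) at
$\pm q_2$. If $h_2=0$, then $-(th_1+s)\beta_1\in G$, so $g\in G$ by
Lemma~\ref{le:row0}. Both conclusions are false.

Let $v,v'$ be two such vectors which are adjacent, both in $T$ or both in
$-T$, with $v'$ nearer to $q_1$. The chamber or negative chamber at this
edge on the side $\beta_2>0$ has simple roots $\beta_2,-\gamma,\gamma'$
with $\gamma(q_2)\in S(v)$ and $\gamma'(q_2)\in S(v')$. The root $\beta_1$
is positive at $v$ and $v'$, so $\beta_1=z\beta_2-u\gamma+u'\gamma'$ with
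$z\ge0$ and $u,u'>0$. Evaluating at $q_2$, we see that $S(v')$ is negative
if $S(v)$ is.

If $h_1>0$, start with the vertex $v\ne p$ of $K$ on $H_{\beta_2}$. Since
$\xi\ge0$ on $K$, the third simple root of $K$ is
$\xi-n_1\beta_1-n_2\beta_2$ with $n_1,n_2\ge0$. So $-n_2\in S(v)$, and
$S(v)$ is negative. If $h_1,h_2<0$, start with a vector $v$ of height $-1$
with $t$ large. The gradients $\beta_1+(t|h_2|+k)\beta_2$, $k\in S(v)$, lie
in the finite set $G$, so again $S(v)$ is negative. In both cases we reach
$q_1$ in finitely many steps, and $S(q_1)$ is negative. But $S(q_1)$ is
positive because $\beta_2$ is positive.
\end{proof}

From now on we choose $\beta\in\Rh$ such that $c=c(\beta)$ is maximal. We
may still apply shears and reflections which preserve the index of each
row.

\begin{lemma}\label{le:n3}
We have $n\le3$. If $c\le3$, then $n\le2$.
\end{lemma}

\begin{proof}
Let $c\le3$, and assume that $\Rh$ meets a row $k\ge3$. Passing to a
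Stern--Brocot ancestor, we may assume that $(1,3)\in\Rh$. Then
$(1,0),\dots,(1,3)\in G$, so $c((0,1))=c=3$ and $(-1,1)\notin G$. Hence row
$1$ is $[0,3]$. But $(-1,1)$ lies between $(1,3)$ and $(-3,-1)$, a
contradiction. So $\Rh$ lies in the rows $|k|\le2$, and its elements
$\gamma$ in row $2$ have $c(\gamma)=1$. By Lemma~\ref{le:row0} these have
no proper multiples in $G$, and the other elements have at most their
doubles. Thus $n\le2$.

Now let $c\ge4$ and $n\ge4$. We use convexity between the rows $1$ and
$n-1$. If $\ell_{n-1}\ge c$, then row $n-2$ has at least $c$ points, but
Lemma~\ref{le:rows}(3) allows only three. So $\ell_{n-1}=c-1$. Then row
$n-2$ has at least $c-1$ and at most four points, so $c\le5$.

We may assume that row $1$ is $[-2,c-2]$ and that row $n-1$ is
$[B-2,B+c-3]$ with $B\ge1$, the last after a reflection. Row $n-2$ lies in
$[B-2,B+1]$. Put $\theta=B/(n-2)$. Then $P$ contains all points $(j,k)$
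with $1\le k\le n-1$ and $-2+(k-1)\theta\le j\le2$. Also $\theta<1$, since
otherwise row $n-2$ would contain a number less than $B-2$. Hence
$(-1,2),(1,3)\in G$. If $\theta\le1/2$, then $(-1,3)\in G$. If
$\theta>1/2$, then $n\ge5$ and $(1,4)\in G$. In both cases
$c((0,1))\ge6>c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
(1) The \emph{slope} of a vector $(j,k)$ with $k\ne0$ is $j/k$. A slope of
an element of $\Rh$ is \emph{missing} if no edge of $P$ has this slope. By
Lemma~\ref{le:convex}, no two consecutive slopes are missing. We read off
the edges along the right boundary of $P$ from top to bottom, so that their
slopes increase. Note that $c\ge1$, since the square grid is not
simplicial. Write $z=a+b$ and $a=-s$. After a shear, $z\in\{0,1\}$. Then
$c=2s+z$, and $m\in\{s,s+1\}$ by Lemma~\ref{le:row0}.

\smallskip\noindent\emph{The case $n=1$.}
If $2m<c$, then $P$ has an edge of slope $1/2$, which does not occur in
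$\Rh$. So the slopes of the edges are $b-m$ and $a+m$. Hence $b-m\le a+1$,
that is, $c-1\le m\le c/2+1$. The solutions
$(c,m)=(1,1),(2,1),(2,2),(3,2),(4,3)$ give Nos.~1, 2, 3, 5 and 10.

\smallskip\noindent\emph{The case $n=2$.}
Row $2$ is $[z-\ep,z+\ep']$. The value $c=1$ is impossible, since then
$(1,2)\in G$ would give $c((0,1))\ge2$. If $c=2$, then the maximality of
$c$ forces $\ep=\ep'=0$, and we get Nos.~3 and 4. If $c=3$, then $G$ is the
root system $G_2$ together with the doubles of some short roots. These are
Nos.~6--9. So let $s\ge2$.

Let $z=0$. The edges have slopes $\ep'-s$, $s-m$, $m-s$ and $s-\ep$. If
$m=s+1$, then $0$ is missing, so $\pm1/2$ cannot be slopes of $\Rh$. Hence
$\ep=\ep'=0$ and $s\le3$, which gives Nos.~12 and 20. Let $m=s$. If
$\ep=\ep'=0$, then $s=2$, which is No.~11. If, say, $\ep'=1$, then $1/2$ is
missing, so $s-\ep=1$. This is No.~13.

Let $z=1$. The first and last edges have slopes $\ep'-s$ and $s+1-\ep$. If
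$m=s$, then the only other edge has slope $1/2$. So $s=2$ and
$\ep=\ep'=1$, which is No.~18. If $m=s+1$, then the other edges have slopes
$0$ and $1$, so $s-\ep\le2$ and $s-\ep'\le2$. For $s=2$ we get Nos.~15--17.
There remains $s=3$, $\ep=\ep'=1$. With respect to $(0,1)$ this set has
four rows of positive index, and the first three are $[-1,2]$, $[-1,2]$,
$[-1,1]$. This contradicts Lemma~\ref{le:rows} for the pair $(3,2)$.

\smallskip\noindent\emph{The case $n=3$.}
Here $s\ge2$ by Lemma~\ref{le:n3}. Put $u=b_2-b$ and $v=a-a_2$. Then
$u+v\ge-1$ by Lemma~\ref{le:rows}(1). Using the reflection
$(j,k)\mapsto(zk-j,k)$ we may assume that $u-v\ge z$. Hence $u\ge0$. Since
$(b+1,1)\notin P$, the right boundary has slope greater than $u-1$ below
row $2$. Only one edge passes between the rows $3$ and $2$. Therefore
\begin{equation}\label{eq:three}
\text{at most three slopes of $\Rh$ are $\le u-1$.}
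\end{equation}

Let $u\ge1$. By \eqref{eq:three} we have $s=2$, $u=1$ and
$(-1,2)\notin G$. So $v=-2$, row $2$ is $[0,3+z]$, and row $3$ is
$\{1+z,2+z\}$ by Lemma~\ref{le:rows}(1). If $z=0$, then $(3,2)$ and
$(-2,-3)$ give $c((1,1))\ge5>c$. If $z=1$, then the largest first
coordinate in $G$ is $4$, and $(2,-1),(2,3)\in G$. This contradicts
Lemma~\ref{le:rows}(3) for $(0,1)$.

So $u=0$, and either $v=z=0$ or $v=-1$. By \eqref{eq:three} we have
$s\le3$. Let $s=3$. Then $(2,\pm2)$, $(3,-1)$ and $(3,2)$ lie in $G$, and
the largest first coordinate is $3$ or $4$. This contradicts
Lemma~\ref{le:rows}(1) or (3) for $(0,1)$. Hence $s=2$.

If $z=0$, then $c=4$ and $(\pm1,2)\in G$, so $(\pm1,3)\notin G$ by the
maximality of $c$. For $v=-1$, row $3$ would be $\{0,1\}$. So $v=0$, and
Lemma~\ref{le:rows} for the pair $(3,1)$ shows that row $3$ is $\{0\}$. By
Lemma~\ref{le:rows}(1) for $(0,1)$ we have $m\ne2$. This is No.~14.

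If $z=1$, then the rows $1,2,3$ are $[-2,3]$, $[-1,3]$, $[1,2]$. For $m=3$
the edges have slopes $-1,0,1,2$, so both $1/3$ and $1/2$ are missing. Thus
$m=2$, which is No.~19.

The $20$ sets are inequivalent because their entries in Table~1 differ.

\smallskip
(2) For each set in the list, $G\cup\{0\}$ is the set of lattice points of a
convex polygon. Let $u$ be an intersection point of height $h$, and let
$\Lambda=\{g\in\ZZ^2\mid g\cdot u\in\ZZ\}$. Taking gradients identifies
$L_u$ with $\Lambda$, and the roots in $L_u$ with the primitive vectors of
$\Lambda$ in $G$. By convexity, neighbouring ones form a basis of
$\Lambda$.

The group $\ZZ^2/\Lambda$ is cyclic of order $h$. Conversely, a sublattice
with this property for which $\Lambda\cap G$ spans the plane belongs to
$\varphi(h)$ intersection points modulo $\ZZ^2$. Each of them lies on
$\mu$ lines, where $\mu$ is the number of directions in $\Lambda\cap G$.
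Table~1 lists these multiplicities. In every line of the table,
$\sum_u(\mu(u)-3)=0$. By Euler's formula on the torus, all chambers are
triangles.

Let $\beta,\gamma,\gamma'$ be the walls of a chamber. Both $\gamma$ and
$\gamma'$ are primitive modulo $\beta$. So $|\det(\beta,\gamma,\gamma')|$
equals the index in $L^*\cap\ker\beta$ of the lattice spanned by the two
vertices on $H_\beta$. This number is the same for adjacent chambers, and
hence for all chambers. For a chamber at the origin, the opposite wall lies
in $\delta+G$, so the determinant is $\pm1$. Thus $R(G)$ is an affine root
system. It is not contained in the union of a plane and a line, so it is
irreducible.
\end{proof}

In Table~1, the entry $3^4\,4^2$ in column $h$ means that, modulo $\ZZ^2$,
there are four vertices of height $h$ on three lines and two on four lines.
The entry in column $1$ is the number of parallel classes.

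\begin{center}\small
\begin{tabular}{|r|llllllll|}
\hline
No. & $h=1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
1 & $3$ &&&&&&&\\
2 & $4$ & $2^1$ &&&&&&\\
3 & $4$ & $2^1\,3^1$ &&&&&&\\
4 & $4$ & $2^2\,4^1$ &&&&&&\\
5 & $5$ & $3^2$ & $2^2$ &&&&&\\
6 & $6$ & $2^3$ & $3^2$ &&&&&\\
7 & $6$ & $2^1\,3^2$ & $3^2$ & $2^2$ &&&&\\
8 & $6$ & $3^2\,4^1$ & $3^2$ & $2^4$ &&&&\\
9 & $6$ & $4^3$ & $3^2$ & $2^6$ &&&&\\
10 & $6$ & $3^1\,4^1$ & $2^2\,3^4$ & $2^2$ &&&&\\
11 & $6$ & $2^1\,4^2$ & $2^4$ & $3^2$ &&&&\\
12 & $6$ & $2^1\,4^2$ & $2^2\,3^4$ & $3^2$ & & $2^2$ &&\\
13 & $8$ & $4^3$ & $3^4$ & $3^4$ & $2^8$ &&&\\
14 & $8$ & $4^1\,6^2$ & $2^4\,5^4$ & $2^4\,3^4$ & $2^8$ & $2^4\,3^8$ &&\\
15 & $8$ & $2^1\,4^2$ & $3^4\,4^2$ & $2^6$ & $3^4$ & $2^2$ &&\\
16 & $8$ & $3^1\,4^1\,5^1$ & $3^4\,4^2$ & $2^4\,3^2$ & $3^4$ & $2^6$ &&\\
17 & $8$ & $4^1\,5^2$ & $3^4\,4^2$ & $2^2\,3^4$ & $3^4$ & $2^{10}$ &&\\
18 & $8$ & $4^1\,5^2$ & $2^4\,3^2$ & $2^2\,3^4$ & $3^4$ & $2^4$ &&\\
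19 & $12$ & $6^3$ & $3^8$ & $4^6$ & $3^{12}$ & $2^{12}$ & $3^{12}$ & $2^{12}$\\
20 & $8$ & $2^1\,4^1\,6^1$ & $3^4\,4^2$ & $2^2\,3^4\,4^2$ & $2^8$ & $2^2\,3^2$ &&\\
\hline
\end{tabular}

\smallskip
Table 1: Vertices of the untwisted affine root systems of rank three
\end{center}

The \emph{characteristic sequence} of $\Rh$ is the sequence of the numbers
$c(\beta)$ along half of the cycle $\Rh$, up to rotation and reflection.

\begin{corol}\label{co:sharp}
An irreducible untwisted affine root system of rank three has at most $12$
parallel classes, vertices of height at most $8$, and Cartan entries at
least $-6$. These bounds are attained. Exactly nine characteristic
sequences occur, namely those in Appendix~\ref{ap:list}.
\end{corol}

\begin{proof}
The gradients in a string lie on a line which misses the origin. No such
line contains more than seven points of a set in the list, and row $1$ of
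No.~20 has seven. The other claims are read off from the two tables.
\end{proof}

\begin{remar}
Eight of the nine sequences appear in the conjecture of Cuntz and
M\"uhlherr \cite{Cun14}. Their remaining sequence $(1,2,3,2,1,4,1,4)$ does
not occur in the untwisted case, and the sequence of No.~20 is absent from
their list. No.~20 is not a new arrangement: its set $G$ is obtained by
restricting the roots of $E_8$ to the two nodes with marks $6$ and $5$, as
in \cite{IW}. We expect that our nine sequences are the only ones for
arbitrary irreducible affine root systems of rank three. We have not proved
this. Theorem~\ref{th:finite} shows that at most finitely many others can
occur.
\end{remar}

\appendix
\section{Untwisted affine root systems of rank three}\label{ap:list}

The set $G$ consists of the vectors $\pm(j,0)$ with $1\le j\le m$ and the
vectors $\pm(j,k)$ with $j$ in row $k$.

\begin{center}\small
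\begin{tabular}{|r|c|ccc|l|}
\hline
No. & $m$ & row 1 & row 2 & row 3 & characteristic sequence\\
\hline
1 & 1 & $[0,1]$ &&& $(1,1,1)$\\
\hline
2 & 1 & $[-1,1]$ &&& $(1,2,1,2)$\\
3 & 2 & $[-1,1]$ &&&\\
4 & 2 & $[-1,1]$ & $\{0\}$ &&\\
\hline
5 & 2 & $[-1,2]$ &&& $(1,2,2,1,3)$\\
\hline
6 & 1 & $[-1,2]$ & $\{1\}$ && $(1,3,1,3,1,3)$\\
7 & 2 & $[-1,2]$ & $\{1\}$ &&\\
8 & 2 & $[-1,2]$ & $[0,1]$ &&\\
9 & 2 & $[-1,2]$ & $[0,2]$ &&\\
\hline
10 & 3 & $[-2,2]$ &&& $(1,2,2,2,1,4)$\\
11 & 2 & $[-2,2]$ & $\{0\}$ &&\\
12 & 3 & $[-2,2]$ & $\{0\}$ &&\\
\hline
13 & 2 & $[-2,2]$ & $[-1,1]$ && $(1,3,1,4,1,3,1,4)$\\
14 & 3 & $[-2,2]$ & $[-2,2]$ & $\{0\}$ &\\
\hline
15 & 3 & $[-2,3]$ & $\{1\}$ && $(1,2,3,1,3,2,1,5)$\\
16 & 3 & $[-2,3]$ & $[0,1]$ &&\\
17 & 3 & $[-2,3]$ & $[0,2]$ &&\\
18 & 2 & $[-2,3]$ & $[0,2]$ &&\\
\hline
19 & 2 & $[-2,3]$ & $[-1,3]$ & $[1,2]$ & $(1,3,1,5,1,3,1,5,1,3,1,5)$\\
\hline
20 & 4 & $[-3,3]$ & $\{0\}$ && $(1,2,2,2,2,2,1,6)$\\
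\hline
\end{tabular}
\end{center}

\end{document}
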